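# Secant varieties of products of two or three lines, by specialization to a diagonal

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

The dimensions of the higher secant varieties of a projective variety can usually be guessed by counting parameters, and the difficulty lies in proving that a list of exceptions is complete. This note treats the Segre-Veronese varieties $V_{\bf a}$ obtained by embedding $(\mathbb P^1)^t$, $t=2,3$, with the forms of multidegree ${\bf a}=(a_1,\dots,a_t)$. We give a short proof of the main theorem stated by Catalisano, Geramita and Gimigliano in [**CGG1**], the classification for three factors (their Theorem 2.5). Along the way we prove the classification for two factors (their Theorem 2.1).

Several proofs of the three-factor theorem are known. The original one uses the differential Horace method in many separate cases and is the subject of the 24-page paper [**CGG2**]. Baur and Draisma [**BD**] gave a more compact tropical proof, assembled from a catalogue of pictures of partitioned lattice boxes. Laface and Postinghel [**LP**], who treat any number of factors, have a short induction for $t=3$, but it starts from a computer verification of the multidegrees with all $a_i\le 6$. A general theorem of Ballico [**B**] on products $Y\times\mathbb P^1$ gives many multidegrees, though not all.

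In Section 1 we settle three initial families by a single specialization and prove one inequality (*Theorem 1.2*). In Section 2 this inequality gives both classifications (*Theorems 2.1* and *2.2*). Section 3 adds a quick proof of the remaining two-factor result in Section 2 of [**CGG1**], which concerns $\mathbb P^n\times\mathbb P^k$ in bidegree $(k+1,1)$. The only result we quote is Terracini's Lemma, and no pictures or machine computations are needed.

The method is to specialize points to the *diagonal* $D=\{x=y\}$ of two of the factors. Restriction to $D$ turns the multidegree $(a,b,c)$ into $(a+b,c)$. This has two advantages over restriction to a fibre. First, two general points can be moved into $D$ by an automorphism, so the induction only ever involves general double points. Second, after the factors are suitably ordered, $(a+b,c)$ is defective only when $(a,b,c)$ is one of the exceptions of the theorem.

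The mechanism behind Theorem 1.2 is not new. It combines the differential Horace method of Alexander and Hirschowitz [**AH**] with Chandler's remark on general points of a divisor [**Ch**, Lemma 3]. The closest statement we know is [**AB**, Theorem 1.1], for divisors of type $(1,0,\dots,0)$. Our contribution is to run the whole induction on the diagonal, and we prove the required case of the mechanism directly.

## 1. Preliminaries, specialization to the diagonal.

We work over an algebraically closed field $K$ of characteristic $0$ and write $e_+=\max\{e,0\}$. Let $R_{\bf a}=H^0((\mathbb P^1)^t,\mathcal O({\bf a}))$, viewed as the space of polynomials of degree at most $a_i$ in the $i$-th variable. Its dimension is $N({\bf a})=\prod(a_i+1)$. A section is *singular* at a point if it vanishes there together with its first derivatives.

**Definition 1:** Let $h({\bf a};s)$ be the dimension of the space of elements of $R_{\bf a}$ singular at $s$ general points. By semicontinuity, it is the minimum of this dimension over all $s$-tuples of points. Put
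$$v({\bf a};s)=N({\bf a})-(t+1)s .$$

We always have $h\ge v_+$. If $h({\bf a};s)=v({\bf a};s)$, the conditions are independent, so the same equality holds for every smaller $s$. Permuting the entries of ${\bf a}$, or deleting an entry equal to $0$, does not change $h$. In one variable, $h(c;s)=(c+1-2s)_+$.

For positive $a_i$, let $V_{\bf a}^s\subseteq\mathbb P^{N({\bf a})-1}$ be the closure of the union of the spans of $s$ points of $V_{\bf a}$.

**Terracini's Lemma** ([**Te**]): *The tangent space to $V^s_{\bf a}$ at a general point of the span of $s$ general points of $V_{\bf a}$ is the span of the tangent spaces to $V_{\bf a}$ at those points. Hence*
$$\dim V_{\bf a}^s=N({\bf a})-1-h({\bf a};s).$$

So $V_{\bf a}^s$ has the *expected dimension* $\min\{N({\bf a}),(t+1)s\}-1$ exactly when $h=v_+$.

**Definition 2:** A pair $({\bf a};s)$ is *exceptional* if, up to the order of the degrees, it is one of
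$$(2,2d;\,2d+1),\qquad (1,1,2d;\,2d+1),\qquad (2,2,2;\,7)\qquad (d\ge1).$$
A multidegree ${\bf a}$ with positive entries is *good* if $h({\bf a};s)=1$ when $({\bf a};s)$ is exceptional, and $h({\bf a};s)=v({\bf a};s)_+$ for all other $s$.

The exceptional pairs have $v=0$, $0$ and $-1$ respectively. Each has $h\ge 1$, because a product of two sections vanishing at the $s$ points is singular at them. Such factors exist in the multidegrees
$$(1,d)+(1,d),\qquad (1,0,d)+(0,1,d),\qquad (1,1,1)+(1,1,1),$$
since each summand has $N=s+1$. We will show that every multidegree with $t=2$ or $3$ is good.

**Lemma 1.1:** *The multidegrees $(1,c)$, $(2,c)$ and $(1,1,c)$ are good for all $c\ge1$.*

*Proof:* Put $C=c+1$, $i=\lfloor s/2\rfloor$ and $j=\lceil s/2\rceil$. In the three cases a section has the form
$$f_0+xf_1,\qquad f_0+xg+x^2f_1,\qquad f_0+xg+yg'+xyf_1,$$
where the coefficients are polynomials of degree at most $c$ in the last variable $z$. Take $s$ points with distinct $z$-coordinates. Let all the other coordinates be $0$ for $i$ of the points and $\infty$ for the remaining $j$.

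Singularity at a point of the first kind says that $f_0$ has a double root and the other coefficients have a root. At a point of the second kind, $f_1$ takes the role of $f_0$. Therefore
$$h(1,c;s)\le (C-s-i)_++(C-s-j)_+=(2C-3s)_+,$$
where the equality holds because $j-i\le1$. Likewise
$$h(2,c;s)\le (C-2i)_++(C-2j)_++(C-s)_+,$$
$$h(1,1,c;s)\le (C-2i)_++(C-2j)_++2(C-s)_+.$$
The last two bounds equal $v$ if $s<C$. They equal $0$ if $s>C$, or if $s=C$ is even. They equal $1$ if $s=C$ is odd, which is the exceptional case. ∎

From now on ${\bf a}=(a,b,c)$ with $a,b\ge2$ and $c\ge 1$, and $C=c+1$. We set
$${\bf a}_D=(a+b,\,c),\qquad {\bf a}'=(a-1,\,b-1,\,c),\qquad {\bf a}''=(a-2,\,b-2,\,c).$$
When $t=2$, the entry $c$ and the variable $z$ are omitted, and $C=1$.

**Theorem 1.2:** *Let $s=\alpha+\beta+r$, where $\alpha,\beta,r\ge0$ and $\beta\le2$. Then*
$$h({\bf a};s)\ \le\ \big(h({\bf a}_D;\alpha)-\beta\big)_+\ +\ \max\big\{\,h({\bf a}';\beta+r)+\beta-\alpha,\ \ h({\bf a}'';r)\,\big\}.$$

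*Proof:* Use the affine coordinates $u=x-y$ and $w=(y,z)$, and let $D=\{u=0\}$. Expand $F\in R_{\bf a}$ as
$$F=f_0(w)+uf_1(w)+u^2f_2(w)+\cdots .$$
Then $f_0=F(y,y,z)\in R_{{\bf a}_D}$, and if $f_0=0$ then $F\in uR_{{\bf a}'}$. Similarly, an element of $R_{{\bf a}'}$ vanishing on $D$ lies in $uR_{{\bf a}''}$.

Choose general sets $A,B\subset D$ of $\alpha$ and $\beta$ points, and a general set $Z$ of $r$ points outside $D$. The elements of $R_{{\bf a}_D}$ that are singular at $A$ and vanish on $B$ form a space of dimension $\ell=(h({\bf a}_D;\alpha)-\beta)_+$. So there is a set $E\subset D$ of $\ell$ points such that
$$\text{no nonzero element of }R_{{\bf a}_D}\text{ is singular at }A\text{ and vanishes on }B\cup E.\tag{1}$$
Let $P$ be the space of those $G\in R_{{\bf a}'}$ which are singular at $Z$ and whose restriction $G|_D$ is singular at $B$. Let $P_A\subseteq P$ be the subspace of elements vanishing on $A$.

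*Claim:* $h({\bf a};s)\le \ell+\dim P_A$.

*Proof of Claim:* Move each point $(0,q)$ of $B$ to $(\varepsilon,q)$. Require $F\in R_{\bf a}$ to be singular at these points and at $A\cup Z$, and to vanish on $E$. This is a linear system with coefficients in $K[\varepsilon]$, and for every value of $\varepsilon$ it has at least $h({\bf a};s)-\ell$ independent solutions. Hence its module of solutions $M\subseteq R_{\bf a}[\varepsilon]$ has at least that rank. The quotient by $M$ is torsion free, so $M$ is a direct summand. Setting $\varepsilon=0$ in $M$ therefore gives a space of dimension at least $h({\bf a};s)-\ell$. We show that this space lies in $uP_A$.

Let $F=\sum u^if_i\in M$, and let $\nabla$ be the gradient in $w$. For $q\in B$, the vanishing of $\partial_uF$, $F$ and $\nabla F$ at $(\varepsilon,q)$ gives
$$f_1(q)\equiv0 \pmod\varepsilon,$$
$$f_0(q)+\varepsilon f_1(q)\equiv0,\qquad \nabla f_0(q)+\varepsilon\nabla f_1(q)\equiv0\pmod{\varepsilon^2}.$$
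By the first two congruences, $f_0$ vanishes on $B$ modulo $\varepsilon^2$. It is also singular at $A$ and vanishes on $E$. Applying (1) to its coefficients of $1$ and $\varepsilon$, we get $f_0\equiv0\pmod{\varepsilon^2}$. The third congruence now gives $\nabla f_1(q)\equiv0\pmod\varepsilon$.

So at $\varepsilon=0$ we have $F=uG$, where $G|_D=f_1$ is singular at $B$. Since $F$ is singular at $A\cup Z$, the polynomial $G$ vanishes on $A$ and is singular at $Z$. This proves the Claim.

It remains to bound $\dim P_A$. A substitution $x\mapsto\lambda x+\mu$, $\lambda\neq 0$, preserves $R_{{\bf a}'}$, and a suitable one carries $\beta\le2$ general points into $D$. Hence the elements of $R_{{\bf a}'}$ singular at $B\cup Z$ form a space of the generic dimension $h({\bf a}';\beta+r)$. This space is cut out of $P$ by the $\beta$ equations $\partial_uG(q)=0$, $q\in B$. Thus
$$\dim P\le h({\bf a}';\beta+r)+\beta .$$
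The space $P$ does not depend on $A$. Imposing the general points of $A$ one at a time therefore lowers the dimension by one at each step, unless all the remaining elements vanish on $D$. In that event they have the form $uG'$ with $G'\in R_{{\bf a}''}$ singular at $Z$. So
$$\dim P_A\le\max\{\dim P-\alpha,\ h({\bf a}'';r)\},$$
and the theorem follows. ∎

The natural choice of $\alpha$ and $\beta$ is the one that exactly fills the diagonal:
$$m:=N({\bf a}_D)=(a+b+1)C=t\alpha+\beta,\qquad 0\le\beta<t.\tag{2}$$
Here $\alpha>\beta$, since $m\ge5$ if $t=2$ and $m\ge10$ if $t=3$. Write $s=\alpha+\beta+r$ and $v=v({\bf a};s)$. From $N({\bf a}')=N({\bf a})-m$ and $N({\bf a}'')=N({\bf a})-2m+2C$ we obtain
$$v({\bf a}';\beta+r)=v+\alpha-\beta,\qquad v({\bf a}'';r)=v-(t-1)(\alpha-\beta)+2C.\tag{3}$$

**Corollary 1.3:** *Let $\alpha,\beta$ be as in (2). Suppose that ${\bf a}'$ is good and that $h({\bf a}_D;\alpha)=\beta$. If $r\ge0$ satisfies*
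$$h({\bf a}'';r)\le v_+,\tag{$*$}$$
*then $h({\bf a};s)=v_+$. If $(*)$ holds for $r=0$, then also $h({\bf a};s)=v({\bf a};s)$ for all $s<\alpha+\beta$.*

*Proof:* Since ${\bf a}'$ is good, (3) gives $h({\bf a}';\beta+r)\le\max\{v+\alpha-\beta,1\}$. As $\alpha>\beta$, it follows that $h({\bf a}';\beta+r)+\beta-\alpha\le v_+$. Theorem 1.2 now gives the first assertion. For $r=0$, condition $(*)$ implies $v\ge N({\bf a}'')>0$. So $\alpha+\beta$ double points impose independent conditions, and hence so do fewer. ∎

## 2. Products of two or three lines.

We begin with two factors, which will supply the values of $h$ on the diagonal when there are three.

**Theorem 2.1:** *Let $a_1\ge a_2\ge1$. Then $V^s_{(a_1,a_2)}$ has the expected dimension unless*
$$(a_1,a_2)=(2d,2),\quad s=2d+1\qquad(d\ge1).$$
*In that case its dimension is $3s-2$, one less than expected.*

*Proof:* We show by induction on $a+b$ that $(a,b)$ is good. By Lemma 1.1 we may assume $a,b\ge3$. Then ${\bf a}'$ and ${\bf a}''$ are good, and $h({\bf a}_D;\alpha)=m-2\alpha=\beta$. By Corollary 1.3 it suffices to check $(*)$ for all $r\ge0$.

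By (3), $v({\bf a}'';r)=v-(\alpha-\beta-2)$. Since $m\ge7$, we have $\alpha-\beta-2\ge0$, with equality only for ${\bf a}=(3,3)$. This gives $(*)$ when $({\bf a}'';r)$ is not exceptional. When it is exceptional, $v({\bf a}'';r)=0$ and ${\bf a}\ne(3,3)$, so $v\ge1=h({\bf a}'';r)$. ∎

**Theorem 2.2:** *Let $a_1\ge a_2\ge a_3\ge1$. Then $V^s_{(a_1,a_2,a_3)}$ has the expected dimension unless*
$$(a_1,a_2,a_3)=(2,2,2),\quad s=7,$$
*or*
$$(a_1,a_2,a_3)=(2d,1,1),\quad s=2d+1\qquad(d\ge1).$$
*In these cases it is a hypersurface, of dimension $25=(4s-1)-2$ and $8d+2=(4s-1)-1$ respectively.*

*Proof:* We show by induction on the sum of the degrees that ${\bf a}$ is good. By Lemma 1.1 we may assume that at most one degree equals $1$. We leave $(2,2,2)$ to the end, and order any other multidegree as $(a,b,c)$ with
$$2\le a\le b,\qquad\text{and either}\quad c=1\quad\text{or}\quad c\ge\max\{b,3\}.$$
Neither entry of ${\bf a}_D=(a+b,c)$ equals $2$. So, with $\alpha,\beta$ as in (2), Theorem 2.1 gives $h({\bf a}_D;\alpha)=\beta$. Since ${\bf a}'$ is good by induction, Corollary 1.3 applies. We check $(*)$ according to the number of zero entries of ${\bf a}''$.

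*Case $a\ge3$.* By (3),
$$v({\bf a}'';r)=v-2(\alpha-\beta-C).$$
Since $m\ge7C$, we have $\alpha\ge2C\ge C+\beta$. The equality $\alpha=C+\beta$ forces $C=\beta=2$ and $m=14$, that is, ${\bf a}=(3,3,1)$. As ${\bf a}''$ is good, $(*)$ holds when $({\bf a}'';r)$ is not exceptional. When it is exceptional, $v({\bf a}'';r)\ge-1$ and ${\bf a}\ne(3,3,1)$, so $v\ge1=h({\bf a}'';r)$.

*Case $a=2<b$.* Here $h({\bf a}'';r)=h(b-2,c;r)$ is given by Theorem 2.1. Put $e=v(b-2,c;r)=(b-1)C-3r$. From $v=3(b+1)C-4s$ and $3(\alpha+\beta)=(b+3)C+2\beta$ we get
$$4e=3v+8\beta-(b+1)C.$$
If $(b-2,c;r)$ is exceptional, then $b=4$, $C\ge5$ and $e=0$. So $v>0$ and $(*)$ holds.

Otherwise $h({\bf a}'';r)=e_+$, and $(*)$ holds whenever $8\beta\le(b+1)C$. Now $(b+1)C\ge16\ge 8\beta$ unless $c=1$ and $b=3,4,5,6$, where $\beta=0,2,1,0$. This leaves only ${\bf a}=(2,4,1)$. There $v=6-4r$ and $e=6-3r$, so $(*)$ fails only for $r=1$, that is, for $s=7$.

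*Case $a=b=2$.* Here $h({\bf a}'';r)=e_+$ with $e=C-2r$. From $v=9C-4s$ and $3(\alpha+\beta)=5C+2\beta$ we get
$$6e=3v+8\beta-C.$$
If $(*)$ fails, then $e\ge v_++1$, which reads
$$C+3|v|\le8\beta-6.$$
Since $C\ge2$ and $v\equiv C\pmod4$, this forces $\beta=2$. Then $C\equiv1\pmod3$ by (2), and the only solutions are $(C,v)=(4,0)$ and $(7,-1)$. These are the pairs $(2,2,3;9)$ and $(2,2,6;16)$, with $r=1$ and $r=3$.

In particular, $(*)$ always holds for $r=0$. So Corollary 1.3 settles everything except the three pairs just found and the multidegree $(2,2,2)$. For these we apply Theorem 1.2 with $\beta=0$ and with $\alpha$ as in the table, writing $(2,2,3)$ as $(2,3,2)$. The inequality becomes
$$h({\bf a};s)\le h({\bf a}_D;\alpha)+\max\{h({\bf a}';r)-\alpha,\ h({\bf a}'';r)\},\qquad r=s-\alpha .$$
Each entry below is given by Theorem 2.1, the induction hypothesis, or the formula in one variable.

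| $({\bf a};s)$ | $\alpha$ | $h({\bf a}_D;\alpha)$ | $h({\bf a}';r)$ | $h({\bf a}'';r)$ | bound |
|---|---|---|---|---|---|
| $(2,4,1;7)$ | $4$ | $h(6,1;4)=2$ | $h(1,3,1;3)=4$ | $h(2,1;3)=0$ | $2$ |
| $(2,3,2;9)$ | $6$ | $h(5,2;6)=0$ | $h(1,2,2;3)=6$ | $h(1,2;3)=0$ | $0$ |
| $(2,2,6;16)$ | $12$ | $h(4,6;12)=0$ | $h(1,1,6;4)=12$ | $h(6;4)=0$ | $0$ |
| $(2,2,2;6)$ | $4$ | $h(4,2;4)=3$ | $h(1,1,2;2)=4$ | $h(2;2)=0$ | $3$ |
| $(2,2,2;7)$ | $5$ | $h(4,2;5)=1$ | $h(1,1,2;2)=4$ | $h(2;2)=0$ | $1$ |

In the first four rows the bound is $v_+$, and the fourth row also settles $(2,2,2;s)$ for $s<6$. The last row gives $h(2,2,2;7)=1$. The corresponding section does not vanish at a further general point, so $h(2,2,2;s)=0$ for $s\ge8$. ∎

**Remark 2.3:** These are Theorems 2.1 and 2.5 of [**CGG1**], with two differences of wording. The condition printed there as $s=a_2+1$ should read $s=a_1+1$, as in Remark 2.2 of that paper. Also, the defectivity $2$ given there for $(2,2,2;7)$ is the difference from the parameter count $4s-1=27$. The difference from the ambient dimension $26$ is $1$, as stated in [**CGG2**].

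## 3. A further result.

The following is Proposition 2.3 of [**CGG1**], proved there by a double induction with two specializations. A symmetric choice of points reduces the proof to a single induction. In each factor we use the intersection points of an arrangement of hyperplanes, which are familiar from Lagrange interpolation [**CY**].

**Proposition 3.1:** *For $n,k\ge1$, all the secant varieties of $\mathbb P^n\times\mathbb P^k$ embedded in bidegree $(k+1,1)$ have the expected dimension.*

*Proof:* Take linear forms $\lambda_1,\dots,\lambda_{n+k}$ on $\mathbb P^n$, any $n+1$ of them independent. Take also linear forms $\mu_1,\dots,\mu_{n+k}$ on $\mathbb P^k$, any $k+1$ of them independent. For each set $I$ of $n$ indices, let $p_I$ be the point defined by $\lambda_i=0$ for $i\in I$ and $\mu_j=0$ for $j\notin I$. We show by induction on $n$ that a form $F$ of bidegree $(k+1,1)$ singular at every $p_I$ is zero.

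For $n=1$ the points are $(x_i,y_i)$, $1\le i\le k+1$, where the $x_i$ are distinct and the $y_i$ span $\mathbb P^k$. The linear form $F(x_i,\cdot)$ is singular at $y_i$, hence zero. So $F=\lambda_1\cdots\lambda_{k+1}\,\mu$ for a linear form $\mu$ on $\mathbb P^k$. Singularity at $(x_i,y_i)$ gives $\mu(y_i)=0$ for all $i$, and so $\mu=0$.

For $n\ge2$, the points $p_I$ with $i\in I$ form a configuration of the same kind in $\{\lambda_i=0\}\cong\mathbb P^{n-1}\times\mathbb P^k$. By induction every $\lambda_i$ divides $F$. Since $n+k>k+1$, we get $F=0$.

The number of conditions imposed is $(n+k+1)\binom{n+k}{n}=(k+1)\binom{n+k+1}{n}$, which is the dimension of the space of forms. Hence at most $\binom{n+k}n$ general double points impose independent conditions, and any larger number leaves no nonzero form. Terracini's Lemma, which holds in the same form for this variety, concludes the proof. ∎
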